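\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Xfv}{\mathfrak{X}}
\newcommand{\Exo}{\mathfrak{E}}
\newcommand{\Con}{\mathcal{Y}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\Eorb}[2]{\mathfrak{O}^{\mathrm{#1}}_{#2}}
\newcommand{\Xorb}[2]{\mathbb{O}^{#1}_{#2}}

\begin{document}

\title[Orbit correspondence for the exotic Grassmannian]{On the orbit correspondence for the exotic Grassmannian}
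\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a vector space $V=V_1\oplus V_2$, the group $K=\GL(V_1)\times\GL(V_2)$ has finitely many orbits on the exotic Grassmannian $\Gr_k(V)\times\mathbb{P}(V_1)$. Fresse and Nishiyama proved that the conormal variety maps these orbits onto the $K$-orbits of an exotic nilpotent cone, with fibers of one or two elements. We give a short proof of their theorem, in its precise form. One block matrix describes all the conormal spaces. The correspondence is read off from this matrix, for all values of the parameters, and the theorem follows by counting preimages.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double flag varieties and conormal varieties}
Consider a complex connected reductive group $G$, the fixed subgroup $K$ of an involution $\theta$, and parabolic subgroups $P\subset G$ and $Q\subset K$. The product $G/P\times K/Q$ is a double flag variety in the sense of \cite{NO}, and the union of the conormal bundles to its $K$-orbits is its \emph{conormal variety}. If $K$ is connected and the orbits are finite in number, they index the irreducible components of the conormal variety. Projecting the components to a nilpotent cone then attaches a nilpotent orbit to each $K$-orbit.

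This construction is due to Steinberg \cite{St76} for $K=G$; for complete flags in type A it produces the Robinson--Schensted correspondence \cite{St88}. Exotic versions, in which the nilpotent element comes with a vector or a line, were obtained by Henderson and Trapa \cite{HT} in type AII and by Fresse and Nishiyama \cite{FN16} in type AIII. The latter is our subject.

\subsection{The exotic Grassmannian and the theorem of Fresse and Nishiyama}

\begin{notation}
(a) Let $V=V_1\oplus V_2$ be a complex vector space, with $\dim V_1=p\geq1$, $\dim V_2=q$ and $n=p+q$, and let $K=\GL(V_1)\times\GL(V_2)$. We write $\End(V)=\mathfrak{k}\oplus\mathfrak{s}$ and $x=x^\theta+x^{-\theta}$ for the decomposition into block diagonal and block off-diagonal parts.

(b) Fix $0\leq k\leq n$. The \emph{exotic Grassmannian}, its \emph{conormal variety} and the \emph{exotic nilpotent cone} are
\begin{align*}
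\Xfv&=\Gr_k(V)\times\mathbb{P}(V_1),\\
\Con&=\{(W,L,x)\in\Xfv\times\End(V):\\
&\qquad\qquad \im x\subset W\subset\ker x,\ \ \im x^\theta\subset L\subset\ker x^\theta\},\\
\Exo&=\{(L,z)\in\mathbb{P}(V_1)\times\mathfrak{s}: z^2=0,\ \rk z\leq\min\{k,n-k\}\}.
\end{align*}
The fiber of $\Con$ over $(W,L)\in\Xfv$ is a linear subspace $\Con_{W,L}\subset\End(V)$.

(c) We have a $K$-equivariant map (see Section~\ref{sec:pi})
\[\pi:\Con\to\Exo,\qquad (W,L,x)\mapsto(L,x^{-\theta}).\]
\end{notation}

\begin{theorem}[{\cite[Theorem 1.7]{FN16}}; cf.\ Theorem~\ref{thm:precise}]\label{thm:main}
{\rm (a)} Each irreducible component $\mathcal{C}$ of $\Con$ lies in $\overline{\pi^{-1}(\mathfrak{O})}$ for exactly one $K$-orbit $\mathfrak{O}=\Xi(\mathcal{C})$ of $\Exo$. All fibers of $\Xi:\Irr(\Con)\to\Exo/K$ have one or two elements.

{\rm (b)} If $p\leq\max\{k,n-k,q+1\}$, then $\Xi$ is a bijection.
\end{theorem}

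The components of $\Con$ are the closures of the conormal bundles $T^*_{\mathbb{O}}\Xfv$ (Lemma~\ref{lem:components}), so the theorem can be restated in terms of orbits.

\begin{corollary}
The map $\Phi:\Xfv/K\to\Exo/K$, $\mathbb{O}\mapsto\Xi(\overline{T^*_{\mathbb{O}}\Xfv})$, is onto and at most two-to-one. It is a bijection if $p\leq\max\{k,n-k,q+1\}$.
\end{corollary}

The proof in \cite{FN16}, which is the only earlier one that we know of, studies the fibers of $\pi$. It stratifies $\Con$ by the orbit of $(L,x^{-\theta})$ and the Jordan type of $x$, describes the components of the strata through Spaltenstein varieties, and finds the strata of top dimension with the help of Johnson's formula \cite{Jo} for the dimensions of the orbits. The map $\Phi$ is then computed separately, for $p=q=k$ and for $(p,q)=(3,1)$.

We use instead the fibers of $\Con\to\Xfv$. These are vector spaces, and they are all given by one block matrix with five independent blocks (Lemma~\ref{lem:matrix}). The orbit $\Phi(\mathbb{O})$ is determined by the fact that a generic linear map has maximal rank. The result is a table of seven lines (Proposition~\ref{prop:table}), valid for all $p,q,k$, and the theorem is obtained by reading the table backwards. No Spaltenstein variety, stratification by Jordan type or formula for the dimension of an orbit is needed, and both orbit classifications are proved here.

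Several ingredients come from earlier work. The classification of the orbits of $\Exo$ is a special case of Johnson's \cite{Jo}, in the form stated in \cite[\S2.1]{FN16}, and our normal form on $\Xfv$ is that of \cite[\S6.1]{FN16}. Lemma~\ref{lem:components} is standard. Evaluating an orbit map on a generic conormal vector is a classical method; see Yamamoto \cite{Ya} for $K$-orbits of complete flags. Fresse and Nishiyama apply it in \cite{FN19,FN23} to the product of $\Gr_k(V)$ with the complete flag variety of $K$. The maps computed there take values in the nilpotent orbits of $\mathfrak{k}$ and $\mathfrak{s}$, so they do not record the position of a line. For the Grassmannian alone, the conormal spaces and their generic ranks are written out by Timchenko \cite[\S2]{Ti}; they account for our blocks $\alpha$ and $\beta$. What we add is the calculation in the presence of the line, and the observation that it proves the whole theorem once both sets of orbits are indexed by the same triangle of integers.

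\section{Precise statement of the results}

The statements of this section are proved in Sections~\ref{sec:forms}--\ref{sec:count}. We write $t_+=\max\{t,0\}$ and put
\begin{gather}
m=\min\{p,q,k,n-k\}=k-(k-p)_+-(k-q)_+,\label{eq:m}\\
\Delta=\{(r,s)\in\mathbb{Z}_{\geq0}^2: r+s\leq m\}.\notag
\end{gather}

\subsection{The $K$-orbits of the exotic nilpotent cone}
Write an element of $\mathfrak{s}$ as $z=\left(\begin{smallmatrix}0&a\\ b&0\end{smallmatrix}\right)$, with $a:V_2\to V_1$ and $b:V_1\to V_2$. Then $z^2=0$ means that $\im a\subset\ker b$ and $\im b\subset\ker a$.

\begin{definition}
A point $(L,z)\in\Exo$ has type I if $L\subset\im a$, type II if $L\subset\ker b$ and $L\not\subset\im a$, and type III if $L\not\subset\ker b$. For $(r,s)\in\Delta$, let $\Eorb{T}{r,s}$ be the set of points of type $\mathrm{T}$ with $\rk a=r$ and $\rk b=s$.
\end{definition}

\begin{proposition}\label{prop:E}
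The $K$-orbits of $\Exo$ are the following sets, where $(r,s)\in\Delta$:
\[\Eorb{I}{r,s}\ \ (r>0),\qquad \Eorb{II}{r,s}\ \ (r+s<p),\qquad \Eorb{III}{r,s}\ \ (s>0).\]
\end{proposition}

\subsection{Main result}
In \cite{FN16}, an orbit $\Eorb{II}{r,s}$ is said to have type $\mathrm{II}^*$ when $q=r+s\leq p-2$ and $q<\min\{k,n-k\}$. As $n=p+q$, this amounts to
\begin{equation}\label{eq:star}
r+s=q\qquad\text{and}\qquad q<k<p.
\end{equation}
Theorem~\ref{thm:main} is contained in the next statement.

\begin{theorem}[{\cite[Theorem 2.13 and Corollary 2.14]{FN16}}]\label{thm:precise}
{\rm (a)} Each irreducible component of $\Con$ lies in $\overline{\pi^{-1}(\mathfrak{O})}$ for exactly one $K$-orbit $\mathfrak{O}\subset\Exo$.

{\rm (b)} The set $\overline{\pi^{-1}(\mathfrak{O})}$ contains exactly two components of $\Con$ if $\mathfrak{O}$ has type $\mathrm{II}^*$, and exactly one otherwise. In particular $\pi$ is surjective.

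{\rm (c)} The maps $\Xi$ and $\Phi$ are bijective exactly when $p\leq\max\{k,n-k,q+1\}$.
\end{theorem}

\subsection{The $K$-orbits of $\Xfv$ and the explicit correspondence}

\begin{definition}
A point $(W,L)\in\Xfv$ has type $2$ if $L\subset W$, type $1$ if $L\subset W+V_2$ and $L\not\subset W$, and type $0$ if $L\not\subset W+V_2$. For $(r,s)\in\Delta$, let $\Xorb{i}{r,s}$ be the set of points of type $i$ with
\[\dim(W\cap V_1)=r+(k-q)_+,\qquad \dim(W\cap V_2)=s+(k-p)_+.\]
\end{definition}

\begin{proposition}\label{prop:X}
The $K$-orbits of $\Xfv$ are the following sets, where $(r,s)\in\Delta$:
\[\Xorb{0}{r,s}\ (s>0\text{ or }k<p),\quad\ \Xorb{1}{r,s}\ (r+s<m),\quad\ \Xorb{2}{r,s}\ (r>0\text{ or }k>q).\]
\end{proposition}

\begin{proposition}\label{prop:table}
Let $(W,L)$ be a point of a $K$-orbit $\mathbb{O}\subset\Xfv$. For all $x$ in a dense open subset of $\Con_{W,L}$, the point $(L,x^{-\theta})$ belongs to the orbit $\mathfrak{O}$ given by the table
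\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
\mathbb{O}&\text{\rm condition}&\mathfrak{O}\\
\hline\hline
\Xorb{0}{r,s}& s>0&\Eorb{III}{r,s}\\
& s=0&\Eorb{II}{r,0}\\
\hline
\Xorb{1}{r,s}& k\geq p&\Eorb{II}{r,s}\\
& k<p&\Eorb{II}{r,s+1}\\
\hline
\Xorb{2}{r,s}& k\leq q&\Eorb{I}{r,s}\\
& k>q,\ \ r+s<m&\Eorb{I}{r+1,s}\\
& k>q,\ \ r+s=m&\Eorb{II}{r,s}
\end{array}
\]
\end{proposition}

We shall see in Section~\ref{sec:count} that this is the table of $\Phi$.

\begin{example}
(a) For $p=q=k$, the pair $(r,s)$ is preserved, and the types $2,1,0$ become I, II, III respectively.

(b) For $(p,q,k)=(3,1,2)$, seven orbits are mapped onto five:
\begin{gather*}
\Xorb{2}{0,0}\mapsto\Eorb{I}{1,0},\qquad
\Xorb{0}{0,0}\mapsto\Eorb{II}{0,0},\qquad
\Xorb{0}{0,1}\mapsto\Eorb{III}{0,1},\\
\Xorb{0}{1,0},\ \Xorb{2}{1,0}\mapsto\Eorb{II}{1,0},\qquad
\Xorb{1}{0,0},\ \Xorb{2}{0,1}\mapsto\Eorb{II}{0,1}.
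\end{gather*}
Both cases agree with the examples of \cite[\S2.3]{FN16}.
\end{example}

\section{Normal forms}\label{sec:forms}

Both classifications use the same remark. Given a flag $E\subset F\subset V_1$ and a line $L\subset V_1$, we can \emph{split} the flag, that is, write $F=E\oplus E'$ and $V_1=F\oplus F'$, in such a way that $L$ lies in one of the summands $E,E',F'$. All splittings of $V_1$ below are chosen in this way.

\subsection{Proof of Proposition~\ref{prop:E}}
Let $(L,z)\in\Exo$, $r=\rk a$ and $s=\rk b$. Split the flags $\im a\subset\ker b\subset V_1$ and $\im b\subset\ker a\subset V_2$:
\[V_1=\im a\oplus H_1\oplus S_1,\qquad V_2=\im b\oplus H_2\oplus S_2.\]
The summands have dimensions $(r,\,p-r-s,\,s)$ and $(s,\,q-r-s,\,r)$. Together with the bound on $\rk z=r+s$, this gives $(r,s)\in\Delta$. The type is I, II or III according as $L$ lies in $\im a$, $H_1$ or $S_1$, and $z$ amounts to two isomorphisms $S_2\to\im a$ and $S_1\to\im b$.

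Choose bases of the three summands of $V_1$ so that one of them begins with a generator of $L$. Carry them to $S_2$ and $\im b$ by the two isomorphisms, and add a basis of $H_2$. The expression of $(L,z)$ in these bases depends only on $r$, $s$ and the type, so these $K$-invariants determine the orbit. Conversely, this expression defines a point of $\Exo$ whenever $(r,s)\in\Delta$ and the summand meant to contain $L$ is nonzero. \qed

\subsection{Proof of Proposition~\ref{prop:X}}\label{sec:X}
Let $(W,L)\in\Xfv$. Put $A_j=W\cap V_j$, let $B_j$ be the projection of $W$ to $V_j$, and split the flags $A_j\subset B_j\subset V_j$:
\begin{equation}\label{eq:split}
V_1=A_1\oplus U_1\oplus C_1,\qquad V_2=A_2\oplus U_2\oplus C_2.
\end{equation}
Since $B_1=(W+V_2)\cap V_1$, the type is $2$, $1$ or $0$ according as $L$ lies in $A_1$, $U_1$ or $C_1$. The two projections identify $W/(A_1\oplus A_2)$ with $B_1/A_1$ and with $B_2/A_2$. Hence there is an isomorphism $\sigma:U_1\to U_2$ such that
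\begin{equation}\label{eq:W}
W=A_1\oplus A_2\oplus\{u+\sigma u:u\in U_1\}.
\end{equation}
Comparing \eqref{eq:split} and \eqref{eq:W} gives $\dim A_1-\dim C_2=k-q$ and $\dim A_2-\dim C_1=k-p$. Set
\begin{equation}\label{eq:rs}
r=\min\{\dim A_1,\dim C_2\},\qquad s=\min\{\dim A_2,\dim C_1\}.
\end{equation}
Then, using \eqref{eq:m} for the last line,
\begin{equation}\label{eq:dims}
\begin{gathered}
\dim A_1=r+(k-q)_+,\qquad \dim C_2=r+(q-k)_+,\\
\dim A_2=s+(k-p)_+,\qquad \dim C_1=s+(p-k)_+,\\
\dim U_1=\dim U_2=m-r-s.
\end{gathered}
\end{equation}
So $(r,s)\in\Delta$ and $(W,L)\in\Xorb{i}{r,s}$, where $i$ is the type.

Choose bases of the six summands so that those of $U_1$ and $U_2$ correspond under $\sigma$ and one of them begins with a generator of $L$. The expression of $(W,L)$ in these bases depends only on $r,s,i$, so these $K$-invariants determine the orbit. Conversely, for every $(r,s)\in\Delta$ the numbers in \eqref{eq:dims} are nonnegative, and they add up to $p$ and $q$ in \eqref{eq:split} and to $k$ in \eqref{eq:W}. Thus $\Xorb{i}{r,s}$ is nonempty exactly when the summand meant to contain $L$ is nonzero. \qed

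\section{The conormal spaces}

\subsection{The map $\pi$ is well defined}\label{sec:pi}
Let $x\in\Con_{W,L}$. As $\im x^\theta\subset L\subset V_1$, we can write $x=\left(\begin{smallmatrix}\eta&a\\ b&0\end{smallmatrix}\right)$. Both $x$ and $\eta$ have square zero, so the diagonal blocks of $x^2$ give $ab=0$ and $ba=0$. The image of $x$ contains $\im a\subset V_1$ and projects onto $\im b\subset V_2$, so $\rk a+\rk b\leq\rk x\leq\min\{k,n-k\}$. Thus $(L,x^{-\theta})\in\Exo$.

\subsection{A block matrix}
Fix $(W,L)\in\Xorb{i}{r,s}$, and keep the notation of Section~\ref{sec:X}.

\begin{lemma}\label{lem:matrix}
The space $\Con_{W,L}$ consists of the endomorphisms $x$ with block matrix
\[
\begin{array}{c||ccc|ccc}
&A_1&U_1&C_1&A_2&U_2&C_2\\
\hline\hline
A_1&0&-\gamma\sigma&\varepsilon&0&\gamma&\alpha\\
U_1&0&0&\delta&0&0&0\\
C_1&0&0&0&0&0&0\\
\hline
A_2&0&0&\beta&0&0&0\\
U_2&0&0&\sigma\delta&0&0&0\\
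C_2&0&0&0&0&0&0
\end{array}
\]
where the following five linear maps are arbitrary:
\begin{gather*}
\alpha:C_2\to A_1,\qquad \beta:C_1\to A_2,\\
\gamma:U_2\to L\cap A_1,\qquad \delta:C_1\to L\cap U_1,\qquad \varepsilon:C_1\to L\cap A_1.
\end{gather*}
\end{lemma}

\begin{proof}
Identify $U_1$ with $U_2$ by $\sigma$. By \eqref{eq:W}, the condition $W\subset\ker x$ says that the columns $A_1,A_2$ vanish and the columns $U_1,U_2$ are opposite. The condition $\im x\subset W$ says that the rows $C_1,C_2$ vanish and the rows $U_1,U_2$ are equal. The condition $\im x^\theta\subset V_1$ says that the lower right quarter vanishes. Together they are equivalent to the displayed shape. Since $L$ lies in one of $A_1,U_1,C_1$, the stronger condition $\im x^\theta\subset L$ restricts the targets of $\gamma,\delta,\varepsilon$ as stated. The last condition $L\subset\ker x^\theta$ is then automatic, because $x^\theta$ is strictly upper triangular and preserves the line $L$.
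\end{proof}

\subsection{Proof of Proposition~\ref{prop:table}}
The maps $a$ and $b$ are the two off-diagonal quarters of the matrix. Hence
\[\im a=\im\alpha+\im\gamma\subset A_1,\qquad b(A_1\oplus U_1)=0,\qquad b|_{C_1}=\beta+\sigma\delta.\]
Take the blocks generic; each requirement made on them below is a nonempty open condition. By \eqref{eq:rs}, $\rk\alpha=r$ and $\rk\beta=s$.

\medskip\noindent
{\it Case $i=0$: $L\subset C_1$.} Here $\gamma=0$ and $\delta=0$, so $\rk a=r$ and $\rk b=s$, and $L\not\subset\im a$. If $s=0$, then $b=0$ and the type is II. If $s>0$, a generic $\beta$ does not vanish on $L$, and the type is III.

\medskip\noindent
{\it Case $i=1$: $L\subset U_1$.} Here $L\subset\ker b$ and $L\not\subset\im a$, so the type is II. As $\gamma=0$, we have $\rk a=r$. The map $b|_{C_1}$ is a generic map $C_1\to A_2\oplus\sigma L$, so it has rank $\min\{\dim C_1,\dim A_2+1\}$. By \eqref{eq:dims}, this is $s$ if $k\geq p$ and $s+1$ if $k<p$.

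\medskip\noindent
{\it Case $i=2$: $L\subset A_1$.} Here $L\subset\ker b$, and $\rk b=s$ because $\delta=0$. If $k\leq q$, then $\alpha$ is onto, so $\im a=A_1$ has dimension $r$ and the type is I. If $k>q$, then $\dim C_2<\dim A_1$, so a generic $\alpha$ induces an injection $C_2\to A_1/L$, and $L\not\subset\im\alpha$. When $r+s<m$ we have $U_2\neq0$, hence $\im\gamma=L$; so $\im a=\im\alpha\oplus L$ has dimension $r+1$ and the type is I. When $r+s=m$ we have $U_2=0$; so $\im a=\im\alpha$ has dimension $r$ and the type is II. \qed

\section{Proof of Theorem~\ref{thm:precise}: Counting preimages}\label{sec:count}

\subsection{Components of the conormal variety}
We include the proof of the following standard fact.

\begin{lemma}\label{lem:components}
The part of $\Con$ lying over a $K$-orbit $\mathbb{O}\subset\Xfv$ is the conormal bundle $T^*_{\mathbb{O}}\Xfv$, and $\mathbb{O}\mapsto\overline{T^*_{\mathbb{O}}\Xfv}$ is a bijection $\Xfv/K\to\Irr(\Con)$.
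\end{lemma}

\begin{proof}
Under the trace pairing, a cotangent vector at $(W,L)$ is a pair $(x,y)\in\End(V)\times\mathfrak{k}$ with $\im x\subset W\subset\ker x$ and $\im y\subset L\subset\ker y$. It is conormal to the orbit if and only if $\operatorname{tr}((x+y)\xi)=0$ for all $\xi\in\mathfrak{k}$, that is, $y=-x^\theta$. This is the first assertion. By Proposition~\ref{prop:X}, $\Con$ is therefore a finite disjoint union of conormal bundles. They are locally closed, irreducible (as $K$ is connected) and all of dimension $\dim\Xfv$. So their closures are distinct and are the components of $\Con$.
\end{proof}

\subsection{Proof of part (a)}
Let $\mathcal{C}=\overline{T^*_{\mathbb{O}}\Xfv}$, let $(W,L)\in\mathbb{O}$, and let $\mathfrak{O}$ be given by Proposition~\ref{prop:table}. The closed $K$-stable set $\overline{\pi^{-1}(\mathfrak{O})}$ contains a dense subset of the fiber over $(W,L)$, hence it contains $\mathcal{C}$.

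Suppose that $\mathcal{C}\subset\overline{S}$, where $S$ is the preimage of some orbit of $\Exo$. Then $\mathcal{C}$ is a component of $\overline{S}$, and $S$ is open and dense in $\overline{S}$, so $S\cap\mathcal{C}$ is a nonempty open subset of $\mathcal{C}$. Two such subsets meet, so the orbit is unique. This proves (a), and shows that $\Phi(\mathbb{O})=\mathfrak{O}$.

\subsection{Proof of parts (b) and (c)}
By Lemma~\ref{lem:components}, we have to count how often each orbit of Proposition~\ref{prop:E} occurs in the table as $\mathbb{O}$ runs through the list of Proposition~\ref{prop:X}.

The orbit $\Eorb{III}{r,s}$ has the single preimage $\Xorb{0}{r,s}$. The orbit $\Eorb{I}{r,s}$ has the single preimage $\Xorb{2}{r,s}$ if $k\leq q$, and the single preimage $\Xorb{2}{r-1,s}$ if $k>q$. The preimages of $\Eorb{II}{r,s}$ are as follows:
\begin{itemize}
\item if $k<p$, one orbit, namely $\Xorb{0}{r,0}$ for $s=0$ and $\Xorb{1}{r,s-1}$ for $s>0$;
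\item if $k\geq p$ and $r+s<m$, the orbit $\Xorb{1}{r,s}$;
\item in addition, if $k>q$ and $r+s=m$, the orbit $\Xorb{2}{r,s}$.
\end{itemize}
For $r+s<m$ this gives exactly one preimage. For $r+s=m$ it gives one preimage for each of the inequalities $k<p$ and $k>q$ that holds. They cannot both fail, since \eqref{eq:m} would then give $m=p$, whereas $r+s<p$ in type II. They both hold when $q<k<p$, and then $m=q$. So there are two preimages under condition \eqref{eq:star}, and one otherwise. This proves (b).

Finally, orbits satisfying \eqref{eq:star} exist if and only if $q<k<p$ (take $\Eorb{II}{q,0}$). Since $k>q$ means $p>n-k$, and $q<k<p$ forces $p>q+1$, this is equivalent to $p>\max\{k,n-k,q+1\}$. This proves (c). \qed

\begin{thebibliography}{99}

\bibitem{FN16}
L.~Fresse and K.~Nishiyama, \emph{On the exotic Grassmannian and its nilpotent variety}, Represent. Theory \textbf{20} (2016), 451--481. Numbered references are to arXiv:1603.06636.

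\bibitem{FN19}
L.~Fresse and K.~Nishiyama, \emph{A generalization of Steinberg theory and an exotic moment map}, arXiv:1904.13156.

\bibitem{FN23}
L.~Fresse and K.~Nishiyama, \emph{On generalized Steinberg theory for type AIII}, Algebr. Comb. \textbf{6} (2023), no.~1, 165--195.

\bibitem{HT}
A.~Henderson and P.~E.~Trapa, \emph{The exotic Robinson--Schensted correspondence}, J. Algebra \textbf{370} (2012), 32--45.

\bibitem{Jo}
C.~P.~Johnson, \emph{Enhanced nilpotent representations of a cyclic quiver}, Ph.D. thesis, University of Utah, 2010.

\bibitem{NO}
K.~Nishiyama and H.~Ochiai, \emph{Double flag varieties for a symmetric pair and finiteness of orbits}, J. Lie Theory \textbf{21} (2011), 79--99.

\bibitem{St76}
R.~Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. \textbf{36} (1976), 209--224.

\bibitem{St88}
R.~Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra \textbf{113} (1988), 523--528.

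\bibitem{Ti}
K.~Timchenko, \emph{Characteristic cycles for $K$-orbits on Grassmannians}, arXiv:1910.11120.

\bibitem{Ya}
A.~Yamamoto, \emph{Orbits in the flag variety and images of the moment map for classical groups I}, Represent. Theory \textbf{1} (1997), 329--404.

\end{thebibliography}

\end{document}
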